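\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\Proof{\noindent{\it Proof -- }}
\def\qed{\hfill$\blacksquare$\bigskip}
\def\WQSym{{\bf WQSym}}
\def\M{{\bf M}}
\def\G{{\bf G}}
\def\HH{{\bf H}}
\def\LL{{\bf L}}
\def\XX{{\bf X}}
\def\NCLLT{{\bf LLT}}
\def\tLLT{\widetilde{\bf LLT}}
\def\SG{{\mathfrak S}}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\tr}{tr}

\title[The noncommutative Haglund-Wilson formula]{A short proof of the
noncommutative Haglund-Wilson formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

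\begin{document}

\begin{abstract}
Novelli and Thibon [arXiv:2502.09072] have lifted the Macdonald polynomials to
$\WQSym$ and expanded these lifts in terms of noncommutative unicellular LLT
polynomials. We prove their formula directly from the definitions. The
involution $\omega$ exchanges the two ways of breaking ties in
standardization. As a result, the Macdonald and LLT polynomials in the formula
are values of one polynomial, of degree one in each variable, and the formula
is linear interpolation. The argument applies to arbitrary graphs and weights,
and covers the multi-$t$ analogues.
\end{abstract}

\maketitle

\section{Introduction}

This note is a complement to \cite{NT}. There, Novelli and Thibon lift the
Macdonald polynomials $H_\mu$ to $\WQSym$ and obtain a noncommutative version
of the formula of Haglund and Wilson \cite{HW},
\begin{equation}\label{eq:intro}
\HH_\mu(A;q,t)=\sum_{G_\mu\subseteq H\subseteq G_\mu^+}
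\kappa_H(q,t)\,\omega\tLLT_H(A;q),
\end{equation}
where the $\kappa_H$ are explicit products \cite[Theorem 4.1]{NT}.

Their proof ends with the expansion of a product, but most of the work goes
into computing $\omega\tLLT_H$. This is done by transformations of alphabets
in the Guay-Paquet Hopf algebra \cite{GP}, the noncommutative Carlsson-Mellit
identity, and a change of basis \cite[Theorems 6.2 and 8.6]{NCLLT}. These steps
use the value of the chromatic quasi-symmetric function of a Dyck graph at
$1/(t-1)$, which is derived in \cite{NCLLT} from the principal specialization
of Shareshian and Wachs \cite{SW} and a Mahonian statistic.

None of this is needed. In Section \ref{sec:setup}, we recall the definitions
and introduce a polynomial $\LL(x)$ with one variable for each pair $i<j$. In
Section \ref{sec:mac}, we observe that $\omega$ exchanges $<$ and $\le$ in a
chain of inequalities. It follows that all the functions in \eqref{eq:intro}
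are values of $\LL$, and \eqref{eq:intro} then says that a polynomial of degree
one is determined by its values at $1$ and $q$. These two sections contain the
whole proof. Section \ref{sec:multi} records the multi-$t$ versions. The last
two sections deal briefly with the remaining theorems of \cite{NT}: we deduce
the Carlsson-Mellit identity from our lemma on $\omega$, and we verify the
modular relations directly in the Hecke algebra.

Both ingredients of the proof have commutative ancestors. The lemma lifts the
classical formula for the antipode of a fundamental quasi-symmetric function
\cite{MR}. Breaking ties in two ways to compute $\omega$ on LLT polynomials
comes from \cite[Sec. 4]{HHL}; see also \cite[Sec. 3]{CM} and \cite{AP}.
Removing the weights of vertically adjacent cells one pair at a time is the
method of \cite{HW} and of the last step in \cite{NT}, and similar two-term
relations appear in \cite[Sec. 3]{CM} and \cite[Sec. 3.1]{LOR}. Our
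contribution is to show that the first idea works in $\WQSym$ one permutation
at a time, so that these two ideas suffice.

\section{General setup}\label{sec:setup}

Let $A$ be an infinite totally ordered alphabet of noncommuting letters. A word
$w\in A^n$ defines a set composition of $[n]$, whose blocks are the sets of
positions of its letters, listed by increasing letters. Set compositions are
encoded by packed words $u$, and $\M_u$ is the sum of all words with the same
set composition as $u$. The $\M_u$ form a basis of $\WQSym$. Write $v\le u$ if
$v$ is obtained from $u$ by merging adjacent blocks. As in
\cite[Sec. 3.1]{NT}, $\omega$ is the linear map given by
\begin{equation}\label{eq:omega}
\omega\M_u=(-1)^{n-\max(u)}\sum_{v\le u}\M_v .
\end{equation}

Number the letters of $w$ from $1$ to $n$ in increasing order. The result is a
permutation, denoted by $\std(w)$ if equal letters are numbered from left to
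right, and by $\std'(w)$ if they are numbered from right to left. Set
\begin{equation}
\G_\sigma=\sum_{\std(w)=\sigma}w,\qquad
\G'_\sigma=\sum_{\std'(w)=\sigma}w .
\end{equation}
The basis $\Phi_u$ used in \cite{NT} is the sum of the $\M_v$ such that
$v\ge u$ and $\std(v)=\std(u)$, and $\min(\sigma)$ is the coarsest packed word
with standardization $\sigma$. Thus $\Phi_{\min(\sigma)}$ is another name for
$\G_\sigma$.

A graph $H$ on $[n]$ is a set of pairs $(i<j)$, and $e(H)$ is its cardinality.
Let $\asc_H(w)$ and $\des_H(w)$ count the edges $(i<j)$ with $w_i<w_j$ and with
$w_i>w_j$, respectively. The noncommutative LLT polynomials are
\begin{equation}
\NCLLT_H(A;q)=\sum_{w\in A^n}q^{\asc_H(w)}w,\qquad
\tLLT_H(A;q)=q^{e(H)}\NCLLT_H(A;q^{-1}).
\end{equation}
The exponent of $q$ in the coefficient of $w$ in $\tLLT_H$ counts the edges
$(i<j)$ with $w_i\ge w_j$. For $\sigma=\std'(w)$, this inequality is equivalent
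to $\sigma_i>\sigma_j$, so that
\begin{equation}\label{eq:LLT}
\tLLT_H(A;q)=\sum_{\sigma\in\SG_n}q^{\des_H(\sigma)}\,\G'_\sigma .
\end{equation}

Finally, for commuting variables $x=(x_{ij})_{1\le i<j\le n}$, let
\begin{equation}
\LL(x)=\sum_{\sigma\in\SG_n}
\Bigl(\prod_{i<j,\ \sigma_i>\sigma_j}x_{ij}\Bigr)\G_\sigma .
\end{equation}

\section{Noncommutative Macdonald polynomials}\label{sec:mac}

Let $\mu$ be a partition of $n$, drawn in French notation. Number its cells
from $1$ to $n$ by rows, from top to bottom and from left to right. The arm and
the leg of a cell count the cells to its right and above it. Let $\mu^\circ$ be
the set of the $n-\mu_1$ cells outside the bottom row, and let $\bar c$ be the
cell just below $c\in\mu^\circ$. As usual,
$n(\mu)=\sum_c\leg(c)$ and $n(\mu')=\sum_c\arm(c)$, so that
\begin{equation}\label{eq:N}
\sum_{c\in\mu^\circ}(1+\leg(c))=n(\mu),\qquad
N:=\sum_{c\in\mu^\circ}\arm(c)=n(\mu')-\binom{\mu_1}{2}.
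\end{equation}

Two cells form an edge of $G_\mu$ if they lie in the same row, or in
consecutive rows with the upper one strictly to the right. The graph $G_\mu^+$
has the additional edges $(c<\bar c)$, which we identify with the cells
$c\in\mu^\circ$. For $\sigma\in\SG_n$, let
$\Des(\sigma)=\{c\in\mu^\circ\mid\sigma_c>\sigma_{\bar c}\}$. The statistics of
\cite{HHL} are
\begin{equation}
\maj(\sigma)=\sum_{c\in\Des(\sigma)}(1+\leg(c)),\qquad
\inv(\sigma)=\des_{G_\mu}(\sigma)-\sum_{c\in\Des(\sigma)}\arm(c),
\end{equation}
and the noncommutative Macdonald polynomial is\footnote{This is the
normalization of the HHL formula quoted in \cite[Sec. 4]{NT}, of the expansion
of $\HH_{211}$ given there, and of the theorem. The display defining $\HH_\mu$
in \cite{NT} has $t^{\maj}$ in place of $t^{n(\mu)-\maj}$, and therefore
defines $\widetilde\HH_\mu$. The formula for $\widetilde\HH_\mu$ is proved in
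Section \ref{sec:multi}.}
\begin{equation}\label{eq:defH}
\HH_\mu(A;q,t)=\sum_{\sigma\in\SG_n}
t^{n(\mu)-\maj(\sigma)}q^{\inv(\sigma)}\,\Phi_{\min(\sigma)} .
\end{equation}

\begin{theorem}[{\cite[Theorem 4.1]{NT}}]\label{th:main}
For every partition $\mu$ of $n$,
\begin{equation}\label{eq:main}
\begin{split}
\HH_\mu(A;q,t)=\frac{q^{-n(\mu')+\binom{\mu_1}{2}}}{(q-1)^{n-\mu_1}}
&\sum_{G_\mu\subseteq H\subseteq G_\mu^+}\
\prod_{c\in H\setminus G_\mu}\bigl(1-t^{1+\leg(c)}q^{\arm(c)}\bigr)\\
&\times\prod_{c\in G_\mu^+\setminus H}
\bigl(t^{1+\leg(c)}q^{\arm(c)+1}-1\bigr)\ \omega\tLLT_H(A;q).
\end{split}
\end{equation}
\end{theorem}

\begin{lemma}\label{lem}
For every permutation $\sigma$, we have $\omega\G'_\sigma=\G_\sigma$.
\end{lemma}

\Proof
Let $\tau=\sigma^{-1}$. Given signs $\rho_1,\dots,\rho_{n-1}\in\{<,=,\le\}$,
call \emph{chain} the sum of all words $w$ such that
\begin{equation}
w_{\tau(1)}\ \rho_1\ w_{\tau(2)}\ \rho_2\ \cdots\ \rho_{n-1}\ w_{\tau(n)}.
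\end{equation}
Chains are additive in each slot: $({\le})=({<})+({=})$. A chain without
$\le$ is an $\M_u$. It has $n-\max(u)$ signs $=$, and merging two adjacent
blocks changes a sign $<$ into $=$. So \eqref{eq:omega} says that $\omega$ acts
on each slot by
\begin{equation}
({<})\mapsto({<})+({=})=({\le}),\qquad ({=})\mapsto-({=}).
\end{equation}
By linearity, $({\le})\mapsto({\le})-({=})=({<})$. Hence $\omega$ exchanges $<$
and $\le$. Now $\G_\sigma$ is the chain with $\le$ in the slots $k$ where
$\tau(k)<\tau(k+1)$ and $<$ in the others, while $\G'_\sigma$ is the chain with
the opposite choices.
\qed

\Proof (of the theorem).
For any graph $H$, let $x^H$ be the point with coordinates $q$ on the edges of
$H$ and $1$ elsewhere. By \eqref{eq:LLT} and the lemma,
\begin{equation}\label{eq:vertex}
\omega\tLLT_H(A;q)=\LL(x^H).
\end{equation}
Set $z_c=t^{1+\leg(c)}q^{\arm(c)}$, and let $x^\mu$ be the point with
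coordinates $q$ on $G_\mu$, $1/z_c$ on $(c<\bar c)$, and $1$ elsewhere. The
coefficient of $\G_\sigma$ in $\LL(x^\mu)$ is
$q^{\inv(\sigma)}t^{-\maj(\sigma)}$, so that by \eqref{eq:N},
\begin{equation}\label{eq:point}
\HH_\mu(A;q,t)=t^{n(\mu)}\LL(x^\mu)
=q^{-N}\Bigl(\prod_{c\in\mu^\circ}z_c\Bigr)\LL(x^\mu).
\end{equation}
Every polynomial $f$ of degree at most one satisfies
\begin{equation}\label{eq:interp}
z\,f(1/z)=\frac{(1-z)\,f(q)+(qz-1)\,f(1)}{q-1}.
\end{equation}
Apply this to $\LL$ in each of the $n-\mu_1$ variables $x_{c\bar c}$, with
$z=z_c$. Choosing $q$ or $1$ for each of these variables means choosing a point
$x^H$ with $G_\mu\subseteq H\subseteq G_\mu^+$. Thus \eqref{eq:point} becomes
\eqref{eq:main}, by \eqref{eq:vertex}.
\qed

{\footnotesize
For example, the lemma for $\sigma=231$ says that $\omega$ sends the chain
$w_3\le w_1<w_2$ to the chain $w_3<w_1\le w_2$, that is,
$\omega(\M_{231}+\M_{121})=\M_{231}+\M_{221}$.

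For $\mu=21$, we have $G_\mu=\{(2,3)\}$ and $G_\mu^+=\{(1,2),(2,3)\}$. At
$x_{23}=q$, $x_{13}=1$ and $x_{12}=x$, the polynomial $\LL$ is
\begin{equation}
f(x)=(\Phi_{111}+q\Phi_{121}+q\Phi_{221})
+x\,(\Phi_{212}+\Phi_{211}+q\Phi_{321}).
\end{equation}
Here $f(1)=\omega\tLLT_{G_\mu}$, $f(q)=\omega\tLLT_{G_\mu^+}$ and
$tf(1/t)=\HH_{21}$, and the theorem is \eqref{eq:interp} with $z=t$.
}

\section{Multi-$t$ analogues}\label{sec:multi}

Neither the shape of the graphs nor the values of the $z_c$ played a role in
the interpolation. Replacing \eqref{eq:interp} by its homogeneous form
$(q-1)zf(y/z)=(y-z)f(q)+(qz-y)f(1)$, the same argument gives:

\begin{proposition}\label{prop:gen}
Let $G\subseteq G^+$ be arbitrary graphs on $[n]$, and attach parameters
$y_c,z_c$ to each edge $c=(i<j)$ of $G^+\setminus G$. Let $p_c(\sigma)$ be
$y_c$ if $\sigma_i>\sigma_j$, and $z_c$ otherwise. Then
\begin{equation}
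\begin{split}
\sum_{\sigma\in\SG_n}q^{\des_G(\sigma)}
&\prod_{c\in G^+\setminus G}p_c(\sigma)\ \Phi_{\min(\sigma)}\\
&=\sum_{G\subseteq H\subseteq G^+}\
\prod_{c\in H\setminus G}\frac{y_c-z_c}{q-1}
\prod_{c\in G^+\setminus H}\frac{qz_c-y_c}{q-1}\ \omega\tLLT_H(A;q).
\end{split}
\end{equation}
\end{proposition}

Take $G=G_\mu$ and $G^+=G_\mu^+$, and multiply by $q^{-N}$. For
$(y_c,z_c)=(1,\,t_{1+\leg(c)}q^{\arm(c)})$ and
$(y_c,z_c)=(t_{1+\leg(c)},\,q^{\arm(c)})$, the right-hand side is respectively
the definition of $\HH_\mu(A;q,{\bf t})$ and of
$\widetilde\HH_\mu(A;q,{\bf t})$ in \cite[Sec. 5.1]{NT}. Hence
\begin{align}
\HH_\mu(A;q,{\bf t})&=\sum_{\sigma\in\SG_n}q^{\inv(\sigma)}
\prod_{c\in\mu^\circ\setminus\Des(\sigma)}t_{1+\leg(c)}\ \Phi_{\min(\sigma)},\\
\widetilde\HH_\mu(A;q,{\bf t})&=\sum_{\sigma\in\SG_n}q^{\inv(\sigma)}
\prod_{c\in\Des(\sigma)}t_{1+\leg(c)}\ \Phi_{\min(\sigma)}.
\end{align}
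The two one-parameter normalizations are obtained for $t_i=t^i$.

\section{Transformations of alphabets}

The results from which \cite{NT} derives \eqref{eq:vertex} can in turn be
deduced from it. In this section $\NCLLT_G$ has parameter $t$, and $\XX_G$ is
the part of $\NCLLT_G$ supported on proper colorings. Recall from
\cite[Sec. 3]{NCLLT} that a virtual alphabet $T$ is a character
$f\mapsto f(T)$ of $QSym$, extended to $\WQSym$ through the commutative image,
and that
\begin{equation}
\M_u(AT)=\sum_{v\le u}\M_{u^{(1)}}(T)\cdots\M_{u^{(\max(v))}}(T)\ \M_v(A),
\end{equation}
where $u^{(i)}$ is the packed restriction of $u$ to the $i$th block of $v$.

For fixed $v$, the $u^{(i)}$ are arbitrary and determine $u$. Moreover, $u$ and
$v$ order the ends of an edge between two blocks in the same way. Therefore, if
$G_i(v)$ is the subgraph induced on the $i$th block,
\begin{equation}\label{eq:blocks}
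\NCLLT_G(AT)=\sum_v t^{\asc_G(v)}\prod_i\NCLLT_{G_i(v)}(T)\ \M_v(A),
\end{equation}
and the same holds with $\XX$ in place of $\NCLLT$. This is
\cite[Theorem 2.2]{NT}, with essentially its original proof.

The alphabets $-1$ and $q-1$ are given on nonempty words by
$\M_u(-1)=(-1)^{\max(u)}$ and $\M_u(q-1)=(-1)^{\max(u)}(1-q^{m})$, where $m$ is
the number of letters $1$ in $u$.

\begin{proposition}\label{prop:prod}
Let $G$ be any graph on $[n]$, and let $a_j$ be the number of $i<j$ adjacent to
$j$. Then $\NCLLT_G(q-1)=\prod_{j=1}^n(q-t^{a_j})$.
\end{proposition}

\Proof
By \eqref{eq:omega}, $(-1)^n\NCLLT_G(-1)$ is the coefficient of $\M_{1^n}$ in
$\omega\NCLLT_G$. By \eqref{eq:vertex} at $q=1/t$, this coefficient is
$t^{e(G)}$. Next, $\M_u(q-1)=\M_u(-1)+q^m\M_{u'}(-1)$, where $u'$ is the packed
restriction of $u$ to the set $S$ of positions of the letters greater than $1$.
Summing over $u$, with the first terms accounting for $S=[n]$, we get
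\begin{equation}
\NCLLT_G(q-1)=\sum_{S\subseteq[n]}q^{n-|S|}\,
t^{\#\{(i<j)\in G\,\mid\, i\notin S,\ j\in S\}}\,(-1)^{|S|}t^{e(G|_S)}.
\end{equation}
As in \cite[Sec. 3.2]{NT}, the total exponent of $t$ is $\sum_{j\in S}a_j$, so
this is the expansion of the product.
\qed

A Dyck graph is a graph in which every edge $(i<j)$ forces all the edges
$(i'<j')$ with $i\le i'<j'\le j$.

\begin{corollary}[\cite{CM,NCLLT}]
For a Dyck graph $G$, $\NCLLT_G(A(t-1))=(t-1)^n\XX_G(A)$.
\end{corollary}

\Proof
Each $G_i(v)$ is a Dyck graph. If it has an edge, its first nonzero $a_j$
equals $1$, and its value at $t-1$ vanishes. Otherwise, this value is $(t-1)^k$,
where $k$ is its number of vertices. Now apply \eqref{eq:blocks}.
\qed

Through this identity, Proposition \ref{prop:prod} for Dyck graphs is
\cite[Theorem 3.2]{NT}.

\section{Modular relations}

The last theorem of \cite{NT} states that the linear relations of Lee
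\cite{Lee} come from products in the Kazhdan-Lusztig basis, a connection first
noticed by Abreu and Nigro \cite{AN1}. These products can be computed without
looking at codes or Bruhat covers. The argument below is a combinatorial form
of the ${\mathbb P}^1$-bundle constructions of \cite{AN1,PS}.

Let $h:[n]\to[n]$ be nondecreasing with $h(k)\ge k$, and put $h(0)=0$. In the
Hecke algebra, with $(T_s-q)(T_s+1)=0$, set
\begin{equation}
c_h=\sum_{v\in\SG_h}T_v,\qquad
\SG_h=\{v\in\SG_n\mid v(k)\le h(k)\text{ for all }k\}.
\end{equation}
It is classical that $c_h=q^{\ell(w)/2}C'_w$, where $w$ is the $312$-avoiding
permutation with code $(h(k)-k)_k$; see \cite{Hai} or \cite[Sec. 1]{AN1}. In
the notation of \cite{AN0}, the relations are indexed by triples
$(h_0,h_1,h_2)$ of such functions. For some $i<n$, with $m=h_1(i)$, one of the
following holds.
\begin{enumerate}
\item[(I)] $h_1(i-1)<m<h_1(i+1)$ and $h_1(m)=h_1(m+1)$. Then $h_0$ and $h_2$
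are obtained by changing $h_1(i)$ into $m-1$ and $m+1$.
\item[(II)] $h_1(i+1)=m+1$ and $i$ is not a value of $h_1$. Then $h_0$ is
obtained by changing $h_1(i+1)$ into $m$, and $h_2$ by changing $h_1(i)$ into
$m+1$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 6.1]{NT}}]
In case {\rm (I)}, with $s=s_m$,
\begin{equation}\label{eq:mod}
(1+T_s)c_{h_1}=c_{h_2}+q\,c_{h_0},\qquad c_{h_1}(1+T_s)=(1+q)c_{h_1}.
\end{equation}
In case {\rm (II)}, the same holds with $s=s_i$ and left and right
multiplications exchanged.
\end{theorem}

\Proof
If $k$ is not a value of $h$, then $s_k\SG_h=\SG_h$. Hence $1+T_{s_k}$ divides
$c_h$ on the left, and $(1+T_{s_k})c_h=(1+q)c_h$. The same is true on the right
if $h(k)=h(k+1)$. This gives the second equation in both cases.

Let $D=\SG_{h_1}\setminus\SG_{h_0}$. In case (I), $m$ is a value of neither
$h_0$ nor $h_2$, and $D=\{v\in\SG_{h_2}\mid v(i)=m\}$, so that
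$\SG_{h_2}\setminus\SG_{h_0}=D\sqcup sD$. For $v\in D$, we have $v(k)<m$ for
all $k<i$, whence $sv>v$. Thus
\begin{equation}
(1+T_s)(c_{h_1}-c_{h_0})=c_{h_2}-c_{h_0},\qquad
(1+T_s)c_{h_0}=(1+q)c_{h_0},
\end{equation}
and adding these gives the first equation. In case (II), each of $h_0$ and
$h_2$ has equal values at $i$ and $i+1$, and
$D=\{v\in\SG_{h_2}\mid v(i+1)=m+1\}$. So
$\SG_{h_2}\setminus\SG_{h_0}=D\sqcup Ds$ with $vs>v$ on $D$, and the same
computation applies on the right.
\qed

Since $1+T_s=q^{1/2}C'_s$, Equations \eqref{eq:mod} are, up to powers of
$q^{1/2}$, the expansions of $C'_sC'_w$ and $C'_wC'_s$ on the Kazhdan-Lusztig
basis. Applying any trace gives the modular relation
$(1+q)\tr c_{h_1}=\tr c_{h_2}+q\tr c_{h_0}$.

\end{document}
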